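\documentclass[oneside,leqno,11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\F{\mathbb{F}}
\def\T{\mathbb{T}}
\def\cC{\mathcal{C}}
\def\cP{\mathcal{P}}
\def\cW{\mathcal{W}}
\def\tr{{\rm tr\,}}
\def\End{{\rm End\,}}
\def\Hom{{\rm Hom}}

\title{Sharp $\Lambda(p)$ Constants for Finite Linear Groups:\\
Matrix Coefficients and Clifford Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hutchinson proved in 1980 that a set of irreducible representations of a
profinite group has bounded degrees if its local $\Lambda(p)$ constants are
$O(\sqrt p)$. That does not decide whether the $\Lambda(p)$ property alone
bounds the degrees, nor how much growth of the constants can be allowed. Here
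we answer both questions. If the degrees are unbounded, the constants are at
least $2^{p/8-3}$ for every $p\geqq 2$. On the other hand, there is a
profinite group with no infinite Sidon set that has a set of unbounded degree
which is $\Lambda(p)$ for all $p$, with local constants at most $2^{p/8+1}$.
For even $p\geqq 20$ we find the exact lower limit of the $\Lambda(p)$
constants of finite subgroups of $U(d)$ as $d\to\infty$. The Clifford groups
attain it, and every nearly extremal group is conjugate to a subgroup of one
of them.
\end{abstract}

\section{Introduction}\label{sec1}

Let $\Gamma$ be a compact group, $E$ a subset of its unitary dual, and $p>2$.
One calls $E$ a {\sl $\Lambda(p)$ set} if $\|f\|_p\leqq C\|f\|_2$ for all
finite sums $f$ of matrix coefficients of members of $E$. It is a {\sl local
$\Lambda(p)$ set} if this is required only of sums that come from a single
member, with $C$ independent of the member. Sidon sets are $\Lambda(p)$ sets
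with $C=O(\sqrt p)$ \cite{FR}. The basic noncommutative question is whether
such sets can contain representations of unbounded degree. For some connected
groups they can (\cite{FR}, \cite{CM}, \cite{HW}). For compact Lie groups they
cannot, already for $p=4$ \cite{Ce}.
\medskip

For profinite groups, Hutchinson \cite{H} showed that the degrees are bounded
if the local constants are $O(\sqrt p)$. Breuillard and Pisier \cite{BP} gave
a sharp quantitative form, in terms of the subgaussian norm of the character.
These results rest on Jordan's theorem, and they give no information at a
fixed exponent. At $p=8$ it is known (\cite{GT}, \cite{BNRT}) that the
character of a finite subgroup of $U(d)$, $d>2$, has strictly larger norm than
that of $U(d)$. As far as we know, the question for $\Lambda(p)$ sets of
profinite groups has remained open.
\medskip

The question is really about finite linear groups. For a closed subgroup $G$ of
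$U(d)$, with normalized Haar measure, and with $\|A\|$ the Hilbert--Schmidt
norm, put
\begin{equation}\label{defs}
f_A(g)=\sqrt d\,\tr(Ag),\qquad
\Lambda_p(G)=\max_{\|A\|=1}\|f_A\|_{L^p(G)},\qquad
\kappa_t=\prod_{k=0}^{t-2}(2^k+1).
\end{equation}
When $G$ is irreducible, Schur orthogonality gives $\|f_A\|_2=\|A\|$, so
$\Lambda_p(G)$ is the $\Lambda(p)$ constant of the representation. Our main
results, Theorems \ref{main} and \ref{profinite}, say that
\begin{equation}\label{summary}
\begin{aligned}
&\text{(i) }\ \liminf_{d\to\infty}\ \inf_{G\subset U(d)\text{ finite}}
 \Lambda_{2t}(G)^{2t}=\kappa_t\ \text{ for every integer } t\geqq 10;\\
&\text{(ii) }\text{for a profinite group, local $\Lambda(p)$ sets of unbounded
 degree have constant} \geqq 2^{p/8-3};\\
&\text{(iii) }\text{one such set is $\Lambda(p)$ for all $p$, with local
 constants} \leqq 2^{p/8+1}.
\end{aligned}
\end{equation}
The upper bounds are a short consequence of the work of Gross, Nezami and
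Walter \cite{GNW} on Clifford groups; see Section \ref{sec3}. The main point is
the matching lower bound, proved in Sections \ref{sec4} and \ref{sec5} using
the classification of finite simple groups. It cannot be read off from
characters: the character of the $d$--dimensional representation of $S_{d+1}$
has $L^p$ norm $O(p)$, uniformly in $d$.

\section{Moments of Matrix Coefficients}\label{sec2}

This section contains the estimates that hold for all groups, and a reduction
to groups whose normal subgroups are scalar or irreducible. We apply the
estimates to normalizers of Heisenberg groups in Section \ref{sec3} and to
normalizers of quasisimple groups in Section \ref{sec4}.
\medskip

Throughout, $V$ is a Hilbert space of finite dimension $d$, $t\geqq2$ is an
integer, and
$$
M_t(G)=\Lambda_{2t}(G)^{2t}\quad\text{for closed } G\subset U(V).
$$
Let $\T$ be the group of unitary scalars. Adjoining $\T$ to $G$ does not change
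$M_t(G)$. We call $G$ {\sl essentially finite} if $\T\subset G$ and $G/\T$ is
finite.

\subsection{Comparison of Groups.}\label{sec2a}
The normalization in (\ref{defs}) lets us move coefficients between groups of
different degrees. In part (b) below, a coefficient of a subgroup is extended
and multiplied by the square root of the ratio of the degrees. This is the
Frobenius--Schur rescaling that gives the $L^2$ isometries of \cite{W}.

\begin{lemma}\label{compare}
Let $H\subset G$ be closed subgroups of $U(V)$.

{\rm (a)} $M_t(H)\geqq M_t(G)$.

{\rm (b)} If $H$ has finite index $r$ and preserves a subspace $W$ of dimension
$w>0$, then
$$
M_t(G)\geqq r^{-1}(d/w)^t\,M_t(H|_W).
$$

{\rm (c)} For closed $G_i\subset U(V_i)$ we have
$M_t(G_1\otimes G_2)\geqq M_t(G_1)M_t(G_2)$.

{\rm (d)} $M_t(G)\geqq\int_G|\tr g|^{2t}dg$, and $M_t(G)$ is nondecreasing in
$t$. If $d\geqq2$ then $M_t(G)\geqq2$.
\end{lemma}
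\noindent{\bf Proof.} For (a), write
$\int_G|f_A|^{2t}=\int_G\int_H|f_{Ag}(h)|^{2t}dh\,dg$. For (b), extend
$A\in\End W$ by zero on $W^\perp$. On $H$ this multiplies $f_A$ by
$(d/w)^{1/2}$, and $H$ has measure $1/r$. For (c), use $A_1\otimes A_2$. For
(d), take $A=d^{-1/2}I$. This also shows $\Lambda_2(G)\geqq1$, and
$\Lambda_p(G)$ is nondecreasing in $p$. Finally $\int|\tr g|^4dg$ is the
dimension of the commutant of $G$ on $V\otimes V$, which contains the identity
and the flip. \hfill$\square$

\subsection{Abelian Subgroups.}\label{sec2b}
When an abelian subgroup meets its conjugates, the matrices of $G$ are sparse
in an eigenbasis, so their nonzero entries are large.

\begin{lemma}\label{abelian}
Let $Y$ be a finite abelian subgroup of an essentially finite group $G$. For
$g\in G$ let $s(g)$ be the number of distinct characters of $Y\cap gYg^{-1}$
that occur in $V$. Then $M_t(G)\geqq\int_G s(g)^{t-1}dg$.
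\end{lemma}
\noindent{\bf Proof.} Let $\{e_i\}$ be an orthonormal basis of joint
eigenvectors of $Y$. Fix $g$, and let $d_1,\dots,d_s$ be the dimensions of the
joint eigenspaces of $Y\cap gYg^{-1}$. Both $\{e_i\}$ and $\{ge_j\}$ are
eigenbases for that group. So, after reordering rows and columns, the unitary
matrix $(\langle ge_j,e_i\rangle)$ is block diagonal with blocks of sizes
$d_k$. The $d_k^2$ squared moduli in a block have mean $1/d_k$. Applying
Jensen's inequality twice,
$$
\frac1{d^2}\sum_{i,j}d^t|\langle ge_j,e_i\rangle|^{2t}
\ \geqq\ \sum_{k=1}^s(d_k/d)^{2-t}\ \geqq\ s^{t-1}.
$$
The left side is the mean of $|f_A(g)|^{2t}$ over the matrix units $A$. Now
integrate over $G$. \hfill$\square$

\subsection{Strongly Irreducible Groups.}\label{sec2c}
Call an essentially finite group {\sl strongly irreducible} if it is
irreducible, $d\geqq2$, and each of its normal subgroups is either scalar or
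irreducible. The next lemma is the usual reduction by Clifford theory (compare
\cite{GT} and \cite{Gr}), keeping track of $M_t$.

\begin{lemma}\label{reduce}
Let $G$ be essentially finite. There are strongly irreducible groups
$G_1,\dots,G_k$ of degrees $d_1,\dots,d_k$, where $k\geqq0$, and a number
$b\in\{1\}\cup[2,\infty)$, such that
$$
d=b\,d_1\cdots d_k\quad\text{and}\quad
M_t(G)\geqq b^{\,t-1}M_t(G_1)\cdots M_t(G_k).
$$
If $b=k=1$ then $G_1=G$. If $G$ is solvable, so are the $G_i$.
\end{lemma}
\noindent{\bf Proof.} We use induction on $d$. There is nothing to do if $d=1$
or $G$ is strongly irreducible. If $G$ is reducible, take an invariant subspace
$W$ with $0<w\leqq d/2$. By Lemma \ref{compare}(b),
$M_t(G)\geqq(d/w)^tM_t(G|_W)$, and we apply the induction hypothesis to $G|_W$.

Otherwise $G$ is irreducible and has a reducible nonscalar normal subgroup $N$.
Suppose that $N$ has $r\geqq2$ isotypic components. They are permuted
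transitively by $G$. If $W$ is one of them and $H$ is its stabilizer, then
$d=rw$ and $M_t(G)\geqq r^{t-1}M_t(H|_W)$. Apply the induction hypothesis to
$H|_W$.

If $N$ is isotypic, then $V=V'\otimes V''$ with both dimensions $\geqq2$, and
$N$ spans $(\End V')\otimes1$. Since $G$ normalizes that algebra,
$G\subset G'\otimes G''$, where $G'/\T$ and $G''/\T$ are quotients of $G/\T$.
By Lemma \ref{compare}(a,c), $M_t(G)\geqq M_t(G')M_t(G'')$. Apply the
induction hypothesis to both factors. \hfill$\square$

\section{Normalizers of Heisenberg Groups}\label{sec3}

We say that an essentially finite group $G$ is of {\sl Heisenberg type}, for
the prime $\ell$, if it has an irreducible normal subgroup $N\supset\T$ such
that $X=N/\T$ is a nontrivial elementary abelian $\ell$--group. The commutator
then gives a nondegenerate $G$--invariant alternating form on $X$. Choose
lifts $h_x\in N$ of the elements $x\in X$. For $x\ne0$, $h_x$ is conjugate to a
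nontrivial multiple of itself, so it has trace zero. Thus the $h_x$ form an
orthogonal basis of $\End V$, and $|X|=d^2=\ell^{2n}$.

\subsection{Counting Invariants.}\label{sec3a}
The following count appears, for full normalizers, in \cite{Z} and \cite{GNW}.

\begin{proposition}\label{heis}
Let $G$ be of Heisenberg type. Then $M_t(G)$ is at least the number of
$G$--orbits on $X^{t-1}$. That number is at least $\ell$ if $t\geqq3$, and at
least $\prod_{k=0}^{t-2}(\ell^k+1)$ if $n\geqq t-1$.
\end{proposition}
\noindent{\bf Proof.} The integral $\int|\tr g|^{2t}dg$ is the dimension of the
space of invariants in $(\End V)^{\otimes t}$. The group $G$ permutes the lines
spanned by the $h_{x_1}\otimes\dots\otimes h_{x_t}$. Suppose that $\sum x_i=0$
and that $g$ fixes each $x_i$, say $gh_{x_i}g^{-1}=c_ih_{x_i}$. Then
$\prod c_i=1$, because $h_{x_1}\cdots h_{x_t}$ is scalar. So every orbit of
tuples with sum zero supports a nonzero invariant. This proves the first
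assertion.

If $t\geqq3$, the value of the form on $(x_1,x_2)$ separates $\ell$ orbits. In
general, view an element of $X^{t-1}$ as a linear map
$\varphi:\F_\ell^{t-1}\to X$. Its kernel, and the alternating form induced on
$\F_\ell^{t-1}/\ker\varphi$, depend only on the orbit. If $n\geqq t-1$ then all
such pairs occur. By the Gauss binomial theorem their number is
$$
\sum_j\genfrac{[}{]}{0pt}{}{t-1}{j}_\ell\,\ell^{\,j(j-1)/2}
=\prod_{k=0}^{t-2}(\ell^k+1).
$$
\hfill$\square$

\subsection{Clifford Groups.}\label{sec3b}
Let $V=L^2(\F_2^n)$ with counting measure, so $d=2^n$. The {\sl Pauli group}
$\cP_n$ is generated by $\T$, the translations, and the multiplications by
characters. The {\sl Clifford group} $\cC_n$ is its normalizer in $U(V)$, and
$\cC_n/\cP_n\cong Sp(2n,\F_2)$. By the Stone--von Neumann theorem, every group
of Heisenberg type for $\ell=2$ is conjugate to a subgroup of some $\cC_n$. The
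{\sl stabilizer states} are the unit vectors $g\delta_0$, $g\in\cC_n$, taken
modulo $\T$. There are $2^n\prod_{k=1}^n(2^k+1)$ of them.
\medskip

We need two results of Gross, Nezami and Walter \cite[Theorems 4.3 and
5.3]{GNW}. For a subspace $T\subset\F_2^t\oplus\F_2^t$, let $R_n(T)$ be the
operator on $V^{\otimes t}$ whose matrix is the indicator function of
$T\otimes\F_2^n\subset(\F_2^n)^t\times(\F_2^n)^t$. There is a set $\Sigma_t$ of
$\kappa_t$ subspaces, independent of $n$, each satisfying $T=T^\perp$ for the
standard dot product, such that
\begin{equation}\label{gnw1}
\text{for } n\geqq t-1 \text{ the } R_n(T),\ T\in\Sigma_t,
\text{ form a basis of the commutant of } \{g^{\otimes t}\mid g\in\cC_n\},
\end{equation}
and such that, for all $n$, the mean over stabilizer states $\sigma$ is
\begin{equation}\label{gnw2}
\E_\sigma(\sigma\sigma^*)^{\otimes t}=Z_n^{-1}\sum_{T\in\Sigma_t}R_n(T),
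\qquad Z_n=2^n\prod_{k=0}^{t-2}(2^n+2^k)\geqq2^{nt}.
\end{equation}

We also need an estimate which, in one form or another, is familiar in that
subject. If $T=T^\perp$ and $\psi\in L^2(\F_2^m)$, then
\begin{equation}\label{cs}
\sum_{z\in T\otimes\F_2^m}\ \prod_{i=1}^{2t}|\psi(z_i)|\ \leqq\ \|\psi\|^{2t}.
\end{equation}
To see this, choose a set $I$ of $t$ coordinates onto which $T$ projects
bijectively. An element of $T$ supported in $I$ is orthogonal to $T$, hence
zero. So $T$ also projects bijectively onto the other $t$ coordinates. Split
the product accordingly and apply the Cauchy--Schwarz inequality.

\begin{theorem}\label{clifford}
For all $n$ we have $M_t(\cC_n)\leqq4\kappa_t$. If $d=2^n>\kappa_t$ then
$$
\kappa_t\leqq M_t(\cC_n)\leqq\kappa_t\,(1-\kappa_t/d)^{-1}.
$$
\end{theorem}
\noindent{\bf Proof.} Let $\|A\|=1$, and identify $\End V$ with
$L^2(\F_2^{2n})$. The vectors $d^{-1/2}g$, $g\in\cC_n$, are stabilizer states
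for $\cC_{2n}$. Their proportion among all such states is
$$
\frac{2^{2n}\,|Sp(2n,\F_2)|}{2^{2n}\prod_{k=1}^{2n}(2^k+1)}
=\frac{\prod_{k=1}^n(1-4^{-k})}{\prod_{k=1}^{2n}(1+2^{-k})}>\frac14 .
$$
Since $f_A(g)=d\,\langle d^{-1/2}g,A^*\rangle$, (\ref{gnw2}) and (\ref{cs})
give $\int|f_A|^{2t}\leqq4d^{2t}Z_{2n}^{-1}\kappa_t\leqq4\kappa_t$.

Now let $d>\kappa_t$. Then $n\geqq t-1$, and Proposition \ref{heis} gives the
lower bound. On $\End(V^{\otimes t})$, let $\Pi$ be the orthogonal projection
onto the commutant in (\ref{gnw1}), and let
$B_A(R)=A^{\otimes t}R(A^*)^{\otimes t}$. Then
$\int|f_A|^{2t}=d^t\,\tr(B_A\Pi)$. By polar decomposition and Cauchy--Schwarz,
$$
\tr(B_A\Pi)^2\leqq\tr(B_{|A|}\Pi)\,\tr(B_{|A^*|}\Pi).
$$
So we may assume that $A$, and hence $B_A$, is positive semidefinite.

The unit vectors $\rho_T=d^{-t/2}R_n(T)$ satisfy
$\langle\rho_T,\rho_{T'}\rangle=d^{-t}|T\cap T'|^n\leqq1/d$ for $T\ne T'$. Thus
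the eigenvalues of their Gram matrix are at least $1-\kappa_t/d$, and
$\sum_T\rho_T\rho_T^*\geqq(1-\kappa_t/d)\Pi$. Therefore
$$
(1-\kappa_t/d)\int|f_A|^{2t}\ \leqq\
\sum_{T\in\Sigma_t}\langle B_A(R_n(T)),R_n(T)\rangle .
$$
The term for $T$ is the sum of $\prod_iA(x_i',x_i)\overline{A(y_i',y_i)}$ over
$(x,y)$ and $(x',y')$ in $T\otimes\F_2^n$. It is at most $1$, by (\ref{cs})
with $m=2n$ and $\psi=A$. \hfill$\square$

\section{Normalizers of Quasisimple Groups}\label{sec4}

We call an essentially finite group $G$ {\sl almost quasisimple} if it has an
irreducible normal subgroup $S$ that is finite and quasisimple. Write
$\overline S=S/Z(S)$. Then $G/\T$ embeds in ${\rm Aut}(\overline S)$, so Lemma
\ref{compare}(b) gives
\begin{equation}\label{out}
M_t(G)\geqq M_t(S)/|{\rm Out}(\overline S)|.
\end{equation}
Note also that $M_2(S)\geqq\int_S|\tr g|^4dg$, which is at least the number of
irreducible summands of the $S$--module $\End V$. For the classification, the
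Schur multipliers and the automorphisms of the finite simple groups we refer to
\cite{Ca} and \cite[Chapters 2 and 5]{KL}.

\subsection{Alternating Groups.}\label{sec4a}

\begin{lemma}\label{alt}
If $\overline S=A_n$ then $M_4(G)\to\infty$ as $n\to\infty$, uniformly in $V$.
\end{lemma}
\noindent{\bf Proof.} For $n\geqq8$, both $Z(S)$ and ${\rm Out}(A_n)$ have
order at most $2$. It suffices to fix an integer $h$ and prove $M_4(S)>h$ for
large $n$. Identify each $3$--cycle with its unique lift of order $3$ in $S$.
Lifts of disjoint $3$--cycles commute. Fix disjoint $3$--cycles
$c_1,\dots,c_m$, where $m=\lfloor n/3\rfloor$, and put
$$
y_j=\prod_{i\leqq j}(c_i-c_i^{-1})\in\End V .
$$
Up to sign and conjugacy, $y_j$ does not depend on the choice of the $j$
cycles. It is nonzero exactly when $c_1,\dots,c_j$ have a joint eigenvector
with no eigenvalue equal to $1$. Let $k\geqq1$ be the largest $j$ with
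$y_j\ne0$.

Suppose first that $k<4^h$, and let $v$ be such an eigenvector for
$c_1,\dots,c_k$. By maximality of $k$, every $3$--cycle disjoint from
$c_1,\dots,c_k$ fixes $v$. So $v$ is fixed by a subgroup of index at most
$2n^{3k}$. Each $k$--element subset of $\{c_1,\dots,c_m\}$ gives such a vector,
and different subsets give different characters of
$\langle c_1,\dots,c_m\rangle$. Hence $d\geqq\binom mk$. By Lemma
\ref{compare}(b),
$$
M_4(S)\geqq\tbinom mk^4\big/\,2n^{3k},
$$
and this tends to infinity with $n$ for each $k$ with $1\leqq k<4^h$.

Now suppose that $k\geqq4^h$. For $j=1,4,\dots,4^h$ choose an irreducible
$A_n$--summand $\rho_j$ of $\End V$ in which $y_j$ has a nonzero component
$v_j$. Let $\Delta_j$ be the union of the supports of $c_1,\dots,c_j$. Its
pointwise stabilizer fixes $v_j$, so $\rho_j$ embeds in the space of functions
on ordered $3j$--tuples of points. Let $\tau$ be a transposition inside the
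support of some $c_i$, $i\leqq j$, and let $\tau'$ be a transposition disjoint
from $\Delta_j$. Then $\tau\tau'$ sends $v_j$ to $-v_j$. If $j'\leqq j/4$ and
$n\geqq4^{h+1}+2$, every $3j'$--tuple is fixed by some such $\tau\tau'$. So no
nonzero function on $3j'$--tuples transforms as $v_j$ does, and
$\rho_j\not\cong\rho_{j'}$. Thus $\End V$ has more than $h$ irreducible
summands, and $M_4(S)\geqq M_2(S)>h$. \hfill$\square$

\subsection{Groups of Lie Type and Bounded Rank.}\label{sec4b}
Let $\overline S$ be of Lie type over $\F_q$. With finitely many exceptions,
$S$ is a central quotient of the simply connected group, whose center has order
prime to $q$. We may then identify the unipotent subgroups of the various
central quotients. Here and in Section \ref{sec4c} we count characters of
abelian unipotent subgroups by the method of Landazuri and Seitz \cite{LS}.

\begin{lemma}\label{bounded}
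If $\overline S$ has bounded rank then $M_2(G)\to\infty$ as $q\to\infty$,
uniformly in $V$.
\end{lemma}
\noindent{\bf Proof.} Let $PH$ be a Borel subgroup of $S$, with $P$ unipotent
and $H$ an abelian complement, and let $\cW$ be the Weyl group. The center of
$P$ contains a subgroup $Y\cong(\F_q,+)$ on which $H$ acts by scalar
multiplications, including all nonzero squares. (It is the highest root
subgroup, or the center of that subgroup in some twisted groups; see
\cite{Ca}.) So at least $(q-1)/2$ characters of $Y$ occur in $V$. The
corresponding projections are linearly independent $P$--fixed vectors in
$\End V$.

On the other hand, $\dim\rho^P\leqq|\cW|$ for every irreducible $S$--module
$\rho$. Indeed, let $\epsilon\in\C[S]$ be the average over $P$. If
$\rho^P\ne0$, it is a simple module for $\epsilon\,\C[S]\,\epsilon$ and
contains an eigenvector $v$ of $H$. By the Bruhat decomposition it is spanned
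by the $\epsilon\,\dot w v$, where $\dot w$ runs over representatives of $\cW$.

Hence $\End V$ has at least $(q-1)/(2|\cW|)$ irreducible summands. In bounded
rank $|{\rm Out}(\overline S)|=O(\log q)$, so the assertion follows from
(\ref{out}). \hfill$\square$

\subsection{Classical Groups of Large Rank.}\label{sec4c}
Let $\overline S$ be a classical group whose natural module $X$ has large
dimension $n$ over $\F_Q$. Here $Q=q^2$ for unitary groups and $Q=q$ otherwise.
Orthogonal groups of odd dimension are taken with $q$ odd. We will apply Lemma
\ref{abelian} to an abelian unipotent subgroup $Y_L$ attached to a subspace $L$
of about half the dimension of $X$. In what follows, $L'$ is a uniformly random
element of the $S$--orbit of $L$, $J=\dim(L\cap L')$, and $s$ is the number of
characters of $Y_L\cap Y_{L'}$ that occur in $V$. The terms $o(1)$ refer to
$n\to\infty$ with $t$ fixed, and are uniform in $q$ and $V$.
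\medskip

Suppose first that $X$ carries a form. For a totally singular subspace $W$, let
$Y_W$ be the group of isometries $1+\varphi$ with $\varphi(X)\subset W$ and
$\varphi(W^\perp)=0$. It is the additive group of alternating, symmetric or
skew--hermitian tensors on $W$, in the orthogonal, symplectic and unitary cases
respectively. For symplectic groups with $q$ even, we replace $Y_W$ by its
subgroup of alternating tensors. The characters of $Y_W$ then correspond,
equivariantly for $SL(W)$, to the alternating, symmetric or hermitian forms on
$W$, the symmetric case arising only for $q$ odd. Put $a=2$ in the alternating
case and $a=1$ otherwise. Let $L$ be maximal totally singular, of dimension
$w$. We claim that
\begin{equation}\label{s-polar}
s\geqq Q^{\,a(J-a)}.
\end{equation}
We may assume $J>a$. Put $W=L\cap L'$, so that $Y_W\subset Y_L\cap Y_{L'}$.
Some nonzero form $\beta$ on $W$ occurs as a character of $Y_W$ in $V$. So does
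its whole $SL(W)$--orbit, because the stabilizer of $W$ in $S$ induces at least
$SL(W)$. Split $W=W_0\oplus W_1$ orthogonally for $\beta$, with $W_0$
nondegenerate of dimension $a$. For $\theta\in\Hom(W_1,W_0)$, $x\in W_1$ and
$y\in W_0$ we have $\beta((1+\theta)x,y)=\beta(\theta x,y)$. So the
$Q^{a(J-a)}$ elements $1+\theta$ of $SL(W)$ carry $\beta$ to distinct forms.
That proves (\ref{s-polar}).

The number of maximal totally singular subspaces is
$N_w=\prod_{i=0}^{w-1}(Q^{i+e}+1)$; see \cite[Section 9.4]{BCN}. Here $e=1$ in
the symplectic case, $e\in\{\frac12,\frac32\}$ in the unitary case, and
$e\in\{0,1,2\}$ in the orthogonal case. A given subspace of $L$ of dimension
$m<w$ lies in $L'$ with probability $N_{w-m}/N_w$. (For $e=0$ there are two
$S$--orbits, and both counts are halved.) Counting linearly independent
$m$--tuples in $L\cap L'$, we have for fixed $m$
$$
\E\,Q^{mJ}\ \geqq\ \frac{N_{w-m}}{N_w}\prod_{i=0}^{m-1}(Q^w-Q^i)
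=(1-o(1))\,Q^{\,m(m+1)/2-em}.
$$
Together with (\ref{s-polar}) this gives
\begin{equation}\label{e-polar}
\E\,s^{t-1}\geqq(1-o(1))\,Q^{\,m(m+1-2e-2a)/2},\qquad m=a(t-1).
\end{equation}

Now let $\overline S=PSL(X)$. Take $L$ of dimension $w=\lfloor n/2\rfloor$, and
let $Y_L=1+\Hom(X/L,L)$. Then
$$
Y_L\cap Y_{L'}=1+\Hom(X/(L+L'),L\cap L'),
$$
and both spaces on the right have dimension at least $J$. If $J\geqq1$, a
nontrivial character of this group occurs in $V$. It is a nonzero matrix, and
the normalizer in $S$ performs all elementary row and column additions on it.
Starting from a nonzero entry, those operations give arbitrary values to the
other entries of its row and its column. So $s\geqq q^{2(J-1)}$, which is also
true for $J=0$.

Put $m=t-1$. There are at least $(1-o(1))q^{m^2+wm}$ linear maps
$\F_q^{2m}\to L$ of rank $m$, and the image of each lies in $L'$ with
probability $(1-o(1))q^{(w-n)m}$. Hence
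$\E\,q^{2mJ}\geqq(1-o(1))q^{m^2-m}$, and
\begin{equation}\label{e-linear}
\E\,s^{t-1}\geqq(1-o(1))\,q^{(t-1)(t-4)}.
\end{equation}

For $t\geqq10$ the exponents in (\ref{e-polar}) and (\ref{e-linear}) are
positive. Inserting the least value of $Q$ and the largest value of $e$, we
obtain
\begin{equation}\label{table}
\begin{tabular}{|l|c|c|c|l|}\hline
\multicolumn{5}{|c|}{Lower Bounds for $\E\,s^{t-1}$, up to a Factor $1-o(1)$}\\
\hline\hline
Type of $\overline S$ & $Q\geqq$ & $a$ & $e\leqq$ & Lower bound\\ \hline
symplectic, $q$ odd & $3$ & $1$ & $1$ & $3^{(t-1)(t-4)/2}$\\ \hline
unitary & $4$ & $1$ & $3/2$ & $2^{(t-1)(t-5)}$\\ \hline
orthogonal; symplectic, $q$ even & $2$ & $2$ & $2$ & $2^{(t-1)(2t-9)}$\\ \hline
linear & $2$ & & & $2^{(t-1)(t-4)}$\\ \hline
\end{tabular}
\end{equation}
These are to be compared with
\begin{equation}\label{kappa}
2^{(t-1)(t-2)/2}\leqq\kappa_t<5\cdot2^{(t-1)(t-2)/2},
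\end{equation}
which follows from $\prod_{k\geqq0}(1+2^{-k})<5$.

\begin{proposition}\label{quasi}
Let $t\geqq10$. If $G$ is almost quasisimple and $d$ is sufficiently large in
terms of $t$, then $M_t(G)\geqq2\kappa_t$.
\end{proposition}
\noindent{\bf Proof.} Otherwise there is a sequence of counterexamples with
$d\to\infty$, hence with $|\overline S|\to\infty$. By the classification and
Lemmas \ref{alt} and \ref{bounded}, we may assume that $\overline S$ is
classical with $n\to\infty$. Its automorphism group is then generated by
semilinear similarities, together with the inverse transpose in the linear
case. So the subgroup of $G$ that preserves the $S$--conjugacy class of $Y_L$
has index at most $2$. For $g$ uniform in that subgroup, $gY_Lg^{-1}$ is
distributed as $Y_{L'}$. By Lemma \ref{abelian},
$M_t(G)\geqq\frac12\E\,s^{t-1}$.

For $t\geqq10$, every entry in the last column of Table \ref{table} is at least
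$64\cdot2^{(t-1)(t-2)/2}$. (The closest case is $3^{27}>2^{42}$, in the first
row with $t=10$.) By (\ref{kappa}), $M_t(G)>2\kappa_t$ for large $n$, which is
a contradiction. \hfill$\square$

\section{Extension to Finite and Profinite Groups}\label{sec5}

We now combine the two classes of examples by means of Lemma \ref{reduce}, and
then state the result in terms of lacunary sets.

\subsection{Finite Groups.}\label{sec5a}

\begin{proposition}\label{strong}
Let $t\geqq10$. There is a number $D(t)$ with the following property. If $G$ is
strongly irreducible and $d\geqq D(t)$, then $M_t(G)\geqq\kappa_t$, and
$M_t(G)\geqq2\kappa_t$ unless $G$ is of Heisenberg type for $\ell=2$.
\end{proposition}
\noindent{\bf Proof.} We may assume $M_t(G)<2\kappa_t$. Let $N/\T$ be a minimal
normal subgroup of $G/\T$. Then $N$ is irreducible.

If $N/\T$ is abelian, $G$ is of Heisenberg type. Proposition \ref{heis} gives
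$\ell<2\kappa_t$, so $n\geqq t-1$ when $d=\ell^n$ is large. Then
$M_t(G)\geqq\prod_{k=0}^{t-2}(\ell^k+1)$. This equals $\kappa_t$ for $\ell=2$
and exceeds $2\kappa_t$ for $\ell\geqq3$.

Otherwise $N/\T$ is a product of $r$ nonabelian simple groups. Then $[N,N]$ is
a central product of finite quasisimple groups $S_1,\dots,S_r$, permuted
transitively by $G$. Correspondingly $V=V_1\otimes\dots\otimes V_r$, where
$S_i$ is irreducible on $V_i$ and the $V_i$ have a common dimension $c\geqq2$.
Identify each $V_i$ with $\C^c$. Then $G$ lies in the group generated by
$U(c)^{\otimes r}$ and the permutations of the factors. Apply Lemma
\ref{compare}(a), with $A$ the projection onto $u^{\otimes r}$ for a unit
vector $u$. Since
$$
c^2\int_{U(c)}|\langle gu,u\rangle|^4dg=\frac{2c}{c+1}\geqq\frac43,
$$
we get $M_t(G)\geqq M_2(G)\geqq(4/3)^r$. In particular $r\leqq2\kappa_t$, so
$c$ is large when $d$ is large.

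The subgroup of $G$ that normalizes every $S_i$ has index at most $r!$. It lies
in $G_1\otimes\dots\otimes G_r$ with $G_i\subset U(V_i)$ almost quasisimple. By
Lemma \ref{compare} and Proposition \ref{quasi},
$M_t(G)\geqq(2\kappa_t)^r/r!\geqq2\kappa_t$. So this case does not occur for
large $d$. \hfill$\square$

\begin{theorem}\label{main}
Let $t\geqq10$ be an integer, and let $G\subset U(d)$ be a finite group with
$d$ sufficiently large in terms of $t$. Then
$\Lambda_{2t}(G)^{2t}\geqq\kappa_t$. If $\Lambda_{2t}(G)^{2t}<2\kappa_t$, then
$d=2^n$ and $G$ is conjugate to a subgroup of $\cC_n$. Further,
$$
\liminf_{d\to\infty}\ \inf_{G\subset U(d)\ {\rm finite}}\Lambda_{2t}(G)^{2t}
=\lim_{n\to\infty}\Lambda_{2t}(\cC_n)^{2t}=\prod_{k=0}^{t-2}(2^k+1).
$$
\end{theorem}
\noindent{\bf Proof.} Replace $G$ by $\T G$, assume $M_t(G)<2\kappa_t$, and
apply Lemma \ref{reduce}. Each $M_t(G_i)\geqq2$, so $b^{t-1}2^k<2\kappa_t$.
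Thus $b$ and $k$ are bounded, and for large $d$ some $d_i\geqq D(t)$. For that
index $M_t(G_i)\geqq\kappa_t$. The product of the remaining factors is
therefore less than $2$, which forces $b=k=1$. Now the first two assertions
follow from Proposition \ref{strong}. The last one follows from them and
Theorem \ref{clifford}, because $\cC_n$ is generated by $\T$ and the finite
group $\cC_n\cap SU(2^n)$. \hfill$\square$

\subsection{Profinite Groups.}\label{sec5b}
An irreducible unitary representation $\pi$ of a profinite group $\Gamma$ has
finite image. The local $\Lambda(p)$ constant of a set
$E\subset\widehat\Gamma$ is
$$
\lambda_p(E)=\sup_{\pi\in E}\Lambda_p(\pi(\Gamma)).
$$

\begin{theorem}\label{profinite}
{\rm (a)} Let $\Gamma$ be profinite and let $E\subset\widehat\Gamma$ have
unbounded degrees. Then $\lambda_p(E)\geqq2^{p/8-3}$ for every real $p\geqq2$.

{\rm (b)} There are a profinite group $\Gamma$ and a set
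$E\subset\widehat\Gamma$ of unbounded degrees such that, for every real
$p\geqq2$, $E$ is a $\Lambda(p)$ set and $\lambda_p(E)\leqq2^{p/8+1}$. The
group $\Gamma$ has only finitely many irreducible representations of each
degree, and it has no infinite Sidon set.
\end{theorem}
\noindent{\bf Proof.} (a) For $p<20$ the bound is less than $1$, so it is
trivial. For $p\geqq20$ let $t=\lfloor p/2\rfloor$. By Theorem \ref{main} and
(\ref{kappa}),
$$
\lambda_p(E)\geqq\kappa_t^{1/2t}\geqq2^{(t-3)/4}\geqq2^{p/8-1}.
$$

(b) Let $n\geqq3$. Then $Sp(2n,\F_2)$ is simple and acts irreducibly on
$\cP_n/\T$, so $\cC_n/\T$ is perfect. Hence $G_n=[\cC_n,\cC_n]$ is perfect and
$\cC_n=\T G_n$. By Schur's theorem $G_n$ is finite. Let
$\Gamma=\prod_{n\geqq3}G_n$, and let $E$ consist of the coordinate
representations $\pi_n:\Gamma\to G_n\subset U(2^n)$. Clearly $\lambda_2(E)=1$.
For $p>2$ let $t=\lceil p/2\rceil$. By Theorem \ref{clifford} and
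(\ref{kappa}),
$$
\lambda_p(E)\leqq(4\kappa_t)^{1/2t}\leqq2^{(t+3)/4}\leqq2^{p/8+1}.
$$
If $f=\sum f_n$ is a finite sum with $f_n$ a coefficient function of $\pi_n$,
then the $f_n$ are independent and have mean zero. The Marcinkiewicz--Zygmund
and Minkowski inequalities give, with an absolute constant $C$,
$$
\|f\|_p\leqq C\sqrt p\,\Bigl(\sum\|f_n\|_p^2\Bigr)^{1/2}
\leqq C\sqrt p\ 2^{p/8+1}\|f\|_2 .
$$

The perfect group $G_n$ has a solvable normal subgroup with simple quotient
$Sp(2n,\F_2)$. So every nontrivial quotient of $G_n$ maps onto $Sp(2n,\F_2)$.
By Jordan's theorem, the least degree of a nontrivial representation of $G_n$
tends to infinity. The irreducible representations of $\Gamma$ are finite
tensor products of those of the factors, so there are finitely many of each
degree. An infinite subset of $\widehat\Gamma$ thus has unbounded degrees. By
(a) its constants are not $O(\sqrt p)$, so it is not a Sidon set.
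\hfill$\square$
\medskip

In particular, Hutchinson's hypothesis $\lambda_p(E)=O(\sqrt p)$ can be
weakened to $\lambda_p(E)=o(2^{p/8})$, and it cannot be weakened to
$\lambda_p(E)=O(2^{p/8})$.

\subsection{Solvable Groups and Small Exponents.}\label{sec5c}
The example in Theorem \ref{profinite}(b) cannot be prosolvable. In that case a
single exponent bounds the degrees, as it does for Lie groups.

\begin{proposition}\label{solvable}
If $G\subset U(d)$ is finite and solvable, then $\Lambda_8(G)\geqq d^{3/16}$.
Thus every local $\Lambda(8)$ set of a prosolvable group has bounded degrees.
\end{proposition}
\noindent{\bf Proof.} We must show $M_4(G)\geqq d^{3/2}$. By Lemma \ref{reduce}
we may assume that $G$ is strongly irreducible. Then it is of Heisenberg type,
with $X$ a minimal normal subgroup of $G/\T$. The theorem of P\'alfy \cite{P}
and T.~R.~Wolf \cite{TW} says that an irreducible solvable subgroup of $GL(X)$
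has order at most $|X|^{9/4}$. So $G$ has at least $|X|^{3/4}=d^{3/2}$ orbits
on $X^3$, and Proposition \ref{heis} applies. \hfill$\square$
\medskip

The limit formula of Theorem \ref{main} also holds for $t=2$ and $t=3$. There
$\kappa_t=t!$, and $M_t(G)\geqq\int_{U(d)}|\tr g|^{2t}dg=t!$ for $d\geqq t$.
For $4\leqq t\leqq9$ the same comparison places the lower limit between $t!$
and $\kappa_t$. We have not determined its exact value for these six exponents.

\end{document}
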